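# A short proof of statistical scaling for the Landau–de Gennes flow, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirr, Wilkinson and Zarnescu proved that, for an open dense set of small initial data, the averaged correlation function of the Landau–de Gennes gradient flow is $e^{-|r|^2/8t}+O(t^{-1/2})$. We give a short, self-contained proof that uses one contraction estimate and Plancherel's theorem. It needs less decay of the data and gives the error $O(t^{-1})$, which is optimal.

## 1. The result

### Setting

Let $V$ be the space of real symmetric traceless $3\times3$ matrices, with $P:Q=\operatorname{tr}(PQ)$ and $|Q|^2=Q:Q$. For $a,b,c>0$, consider
$$
\partial_tQ=\Delta Q-aQ+N(Q),\qquad N(Q)=b\Big(Q^2-\tfrac13|Q|^2I\Big)-c|Q|^2Q, \tag{1}
$$
for $Q:\mathbb R^3\times[0,\infty)\to V$. Write $Q_q(\cdot,t)=S(t)q$ for the solution with initial value $q$. Solutions are understood in the usual Duhamel sense, continuous in time with values in $H=L^2\cap L^6$.

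For a probability measure $\mu$ on initial data, the *correlation function* is
$$
c_\mu(r,t)=\frac{\int K_q(r,t)\,d\mu(q)}{\int K_q(0,t)\,d\mu(q)},
\qquad
K_q(r,t)=\int_{\mathbb R^3}Q_q(x+r,t):Q_q(x,t)\,dx. \tag{2}
$$
This is the correlation function of [KWZ], where the averages are written as integrals against the transported measure $\mu_t=\mu\circ S(t)^{-1}$. Section 4 contains the routine checks on these definitions.

Given $m>5$, let $\mathcal A\subset H$ be the Banach space of maps $f:\mathbb R^3\to V$ with
$$
\|f\|=\operatorname*{ess\,sup}_{x\in\mathbb R^3}\,(1+|x|)^m|f(x)|<\infty .
$$

**Theorem.** *Let $m>5$ and $a,b,c>0$. There are $\eta,C>0$, depending only on $m,a,b,c$, such that the following hold for the ball $B=\{q\in\mathcal A:\|q\|<\eta\}$.*

*(i) The limit $A(q)=\lim_{t\to\infty}e^{at}\int Q_q(x,t)\,dx$ exists for every $q\in B$, and the set $U=\{q\in B:A(q)\ne0\}$ is open and dense in $B$.*

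*(ii) Let $\mu$ be a Borel probability measure on $B$ with $\mu(U)>0$, for example any one supported in $U$. Put $\sigma=\int|A|^2\,d\mu>0$. Then*
$$
\sup_{r\in\mathbb R^3}\Big|c_\mu(r,t)-e^{-|r|^2/8t}\Big|\le\frac{C}{\sigma t}
\qquad\text{for } t\ge\max\{1,C/\sigma\}.
$$

### Previous results

The best previous result is the main theorem of Kirr, Wilkinson and Zarnescu [KWZ, Theorem 1.1]. It gives the rate $O(t^{-1/2})$ when $m=8+\delta$ with $\delta>0$, $b^2>27ac$, and $\mu$ is supported in an open dense subset of a small ball. That subset is defined by the same condition $A\neq0$. The theorem above contains their theorem.

Theirs is the only earlier proof I know of. It has four parts:

1. A pointwise weighted estimate for the difference between a solution of the heat equation and a Gaussian.
2. A coupled fixed point argument for $A$ and a remainder, in a space with a self-similar space–time weight.
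3. A proof of density using real-analytic maps of Banach spaces, the analytic implicit function theorem, the identity theorem and a family of uniaxial solutions.
4. An averaging argument based on approximation by Dirac masses and the Krein–Milman theorem.

Gaussian asymptotics of individual solutions of parabolic equations are classical. See [V] for the heat equation, and [KO, ACIT] for recent nonlinear results. Decay for a hydrodynamic $Q$-tensor model is proved in [DFRSS]. To my knowledge, these works do not address the correlation function or the genericity of $A\ne0$.

### What is new

The main contribution is the simpler proof. It uses none of the four parts above and no result of [KWZ].

- The contraction takes place in the norm of the data, and its unknown is just the solution. Crude bounds suffice, because the damping $e^{-at}$ absorbs every polynomial loss.
- Density follows from the triangle inequality, because $A(q)-\int q$ has a small Lipschitz constant.
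- No pointwise expansion of the solution is needed, because $K_q$ depends only on $|\widehat{Q_q}|^2$. This function is even in the frequency, which improves the rate from $t^{-1/2}$ to $t^{-1}$.
- The estimate for $K_q$ is uniform in $q$, so it can be integrated directly against $\mu$.

The tools are standard. Step 1 is the usual proof of stability by linearisation, as in [H, §5.1]. Step 3 splits the frequencies at a fixed radius, a simple relative of Schonbek's Fourier splitting [S]. Reading off a Gaussian correlation from the spectrum near zero frequency is familiar from the theory of the final period of decay of turbulence [BT, Co].

## 2. Proof of the theorem

Put $\gamma=a/4$. Constants $C$ and implied constants depend only on $m,a,b,c$. In particular, they do not depend on $q$, $r$ or $t$.

### Step 1. The nonlinearity is an exponentially small source

Let $\Phi_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$, so that $e^{t\Delta}f=\Phi_t*f$. Since $1+|x|\le(1+|y|)(1+|x-y|)$, there is a constant $M$ with
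$$
\|e^{t\Delta}f\|\le\|f\|\int\Phi_t(y)(1+|y|)^m\,dy\le C(1+t^{m/2})\|f\|\le Me^{\gamma t}\|f\|. \tag{3}
$$
Since $N$ is a polynomial without constant or linear terms, there is $L>0$ with
$$
|N(P)-N(Q)|\le L\max\{|P|,|Q|\}\,|P-Q|\qquad\text{for } |P|,|Q|\le1 .
$$
Choose
$$
\eta=\min\Big\{\frac1{2M},\ \frac{\gamma}{4M^2L}\Big\}.
$$

In terms of $u=e^{at}Q$, equation (1) with initial value $q$ reads $u=T_qu$, where
$$
T_qu(t)=e^{t\Delta}q+\int_0^te^{(t-s)\Delta}G_u(s)\,ds,\qquad G_u(s)=e^{as}N\big(e^{-as}u(s)\big).
$$
Let $Y$ be the complete metric space of continuous maps $u:\mathbb R^3\times(0,\infty)\to V$ with
$$
[u]:=\sup_{t>0}e^{-\gamma t}\|u(t)\|\le2M\eta .
$$
For $u\in Y$ we have $|e^{-as}u(x,s)|\le[u]e^{-3\gamma s}\le1$. Hence, for $u,v\in Y$,
$$
\|G_u(s)-G_v(s)\|\le L\max\{[u],[v]\}\,e^{-2\gamma s}[u-v]\le\frac{\gamma}{2M}\,e^{-2\gamma s}[u-v]. \tag{4}
$$
For $p,q\in B$, (3) and (4) give
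$$
[T_qu-T_pv]\le M\|q-p\|+\frac\gamma2[u-v]\int_0^\infty e^{-3\gamma s}ds\le M\|q-p\|+\tfrac12[u-v].
$$
Taking $p=0$ and $v=0$ shows that $T_q$ maps $Y$ into itself. Taking $p=q$ shows that it is a contraction. Its fixed point is $u_q=e^{at}Q_q$.

Applied to two fixed points, the same inequality gives $[u_q-u_p]\le2M\|q-p\|$. So, by (4), the sources $g_q:=G_{u_q}$ satisfy
$$
\|g_q(s)-g_p(s)\|\le\gamma e^{-2\gamma s}\|q-p\|,\qquad \|g_q(s)\|\le\gamma\eta\, e^{-2\gamma s}. \tag{5}
$$
The second bound follows from the first with $p=0$.

### Step 2. The set $U$ is open and dense

Let $\kappa=\int(1+|x|)^{-m}dx$, so that $|\int f|\le\kappa\|f\|$. The heat flow preserves integrals, so
$$
\int u_q(x,t)\,dx=\int q\,dx+\int_0^t\!\!\int g_q(x,s)\,dx\,ds .
$$
By (5), the limit $A(q)$ as $t\to\infty$ exists, and
$$
\int u_q(x,t)\,dx=A(q)+O(e^{-2\gamma t}),
\qquad
\Big|A(q)-A(p)-\int(q-p)\,dx\Big|\le\frac\kappa2\|q-p\|. \tag{6}
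$$
Thus $A$ is Lipschitz and bounded on $B$, and $U$ is open.

Fix $E\in V$ with $|E|=1$, and put $\varphi(x)=(1+|x|)^{-m}E$. Then $\|\varphi\|=1$ and $|\int\varphi|=\kappa$. If $q\in B$ and $A(q)=0$, then (6) gives
$$
|A(q+\varepsilon\varphi)|\ge\kappa\varepsilon-\frac{\kappa\varepsilon}2>0
$$
for all small $\varepsilon>0$. So $U$ is dense, which proves (i).

### Step 3. The power spectrum is asymptotically Gaussian

Fix $q\in B$ and write $u,g,A$ for $u_q,g_q,A(q)$. Let $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and let $|Z|^2=\sum_{i,j}|Z_{ij}|^2$ for complex matrices. We claim that
$$
\int_{\mathbb R^3}\Big|\,|\hat u(\xi,t)|^2-|A|^2e^{-2t|\xi|^2}\Big|\,d\xi\le Ct^{-5/2}\qquad\text{for } t\ge1. \tag{7}
$$

Since $m>5$, the function $(1+|x|)^{2-m}$ is integrable. Together with Plancherel's theorem, this gives
$$
\|\hat f\|_{C^2(\mathbb R^3)}+\|\hat f\|_{L^2}\le C\|f\|. \tag{8}
$$
The Fourier transform of the equation $u=T_qu$ is
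$$
\hat u(\xi,t)=e^{-t|\xi|^2}P_t(\xi),\qquad P_t(\xi)=\hat q(\xi)+\int_0^te^{s|\xi|^2}\hat g(\xi,s)\,ds. \tag{9}
$$

*Low frequencies.* Let $D=\{\xi:|\xi|^2\le\gamma\}$. By (5) and (8), the integrand in (9) has $C^2(D)$ norm at most $C(1+s)^2e^{-\gamma s}$. Hence $P_t$ and $|P_t|^2$ are bounded in $C^2(D)$, uniformly in $t$ and $q$.

Since $u$ is real, $P_t(-\xi)=\overline{P_t(\xi)}$. So $|P_t|^2$ is even, and its gradient vanishes at $0$. Also $P_t(0)=A+O(e^{-2\gamma t})$ by (6). Taylor's theorem now gives
$$
\big|\,|P_t(\xi)|^2-|A|^2\big|\le C\big(|\xi|^2+e^{-2\gamma t}\big)\qquad\text{for }\xi\in D .
$$
Multiplying by $e^{-2t|\xi|^2}$ and integrating, we see that $D$ contributes at most $Ct^{-5/2}$ to (7).

*High frequencies.* By (5), (8), (9) and Minkowski's inequality,
$$
\|\hat u(\cdot,t)\|_{L^2(D^c)}\le Ce^{-\gamma t}+C\int_0^te^{-\gamma(t-s)}e^{-2\gamma s}\,ds\le Ce^{-\gamma t}.
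$$
Also $\int_{D^c}e^{-2t|\xi|^2}d\xi\le e^{-\gamma t}\int e^{-|\xi|^2}d\xi$ for $t\ge1$. So $D^c$ contributes at most $Ce^{-\gamma t}$, which proves (7).

### Step 4. Average and divide

Plancherel's theorem and the Gaussian integral give
$$
e^{2at}K_q(r,t)=\int e^{ir\cdot\xi}\,|\hat u_q(\xi,t)|^2\frac{d\xi}{(2\pi)^3},
\qquad
\frac{e^{-|r|^2/8t}}{(8\pi t)^{3/2}}=\int e^{ir\cdot\xi}\,e^{-2t|\xi|^2}\frac{d\xi}{(2\pi)^3}.
$$
So by (7) there is a constant $C_0$ such that, for all $q\in B$, $r\in\mathbb R^3$ and $t\ge1$,
$$
\Big|(8\pi t)^{3/2}e^{2at}K_q(r,t)-|A(q)|^2e^{-|r|^2/8t}\Big|\le\frac{C_0}t. \tag{10}
$$
Integrating against $\mu$ gives
$$
(8\pi t)^{3/2}e^{2at}\int K_q(r,t)\,d\mu(q)=\sigma e^{-|r|^2/8t}+\theta(r,t),\qquad|\theta(r,t)|\le\frac{C_0}t .
$$
Here $0<\sigma<\infty$, because $\mu(U)>0$ and $A$ is bounded. For $t\ge\max\{1,2C_0/\sigma\}$ we have $\sigma+\theta(0,t)\ge\sigma/2$. Hence $c_\mu(r,t)$ is well defined, and
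$$
\Big|c_\mu(r,t)-e^{-|r|^2/8t}\Big|
=\frac{\big|\theta(r,t)-e^{-|r|^2/8t}\,\theta(0,t)\big|}{\sigma+\theta(0,t)}
\le\frac{4C_0}{\sigma t}.
$$
This proves (ii) and completes the proof of the theorem. $\qquad\blacksquare$

## 3. The rate is optimal

**Proposition.** *Let $q=\varepsilon\Phi_1E$, where $E\in V$ and $|E|=1$. If $\varepsilon>0$ is small enough, then $q\in U$, and the Dirac mass $\mu=\delta_q$ satisfies*
$$
\liminf_{t\to\infty}\ t\,\sup_r\big|c_\mu(r,t)-e^{-|r|^2/8t}\big|>0 .
$$

*Proof.* The constants below do not depend on $\varepsilon$. Since $[u_q]\le2M\|q\|\le C\varepsilon$, the first inequality in (4), with $v=0$, gives $\|g_q(s)\|\le C\varepsilon^2e^{-2\gamma s}$. By (9),
$$
P_t=\varepsilon e^{-|\xi|^2}E+O(\varepsilon^2)\quad\text{in }C^2(D),\text{ uniformly in }t .
$$
In particular $A=\varepsilon E+O(\varepsilon^2)$. For small $\varepsilon$ we therefore have $|A|^2\ge\varepsilon^2/2$ and $q\in U$.

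The function $|P_t(\xi)|^2-|P_t(0)|^2e^{-2|\xi|^2}$ is even, vanishes at $0$, and is $O(\varepsilon^3)$ in $C^2(D)$. So it is $O(\varepsilon^3|\xi|^2)$ on $D$. Using this bound in Step 3 gives, for $t\geq 1$,
$$
\int\Big|\,|\hat u(\xi,t)|^2-|A|^2e^{-2(t+1)|\xi|^2}\Big|\,d\xi\le C\varepsilon^3t^{-5/2}+Ce^{-\gamma t}.
$$
Step 4, with $t+1$ in place of $t$ in the Gaussian and with $\sigma=|A|^2$, then gives
$$
\limsup_{t\to\infty}\ t\,\sup_r\big|c_\mu(r,t)-e^{-|r|^2/(8(t+1))}\big|\le C\varepsilon .
$$
When $|r|^2=8t$, the two Gaussians differ by $e^{-t/(t+1)}-e^{-1}\ge e^{-1}/(t+1)$. So the lower limit in the statement is at least $e^{-1}-C\varepsilon$, which is positive for small $\varepsilon$. $\qquad\blacksquare$

## 4. Remarks on the definitions

These standard checks confirm that $S(t)$ and $c_\mu$ are the objects considered in [KWZ].

**Uniqueness.** The solution built in Step 1 lies in $C([0,\infty);H)$, because $\mathcal A$ embeds in $H$ and the heat semigroup is strongly continuous on $H$. It is the only solution in that class. Indeed, for $Q,W\in V$,
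$$
DN(Q)W:W=2b\operatorname{tr}(QW^2)-c|Q|^2|W|^2-2c(Q:W)^2\le\frac{b^2}c|W|^2 .
$$
Since $N$ maps $H$ continuously into $L^2$, the energy identity for the heat equation applies to the difference $W$ of two solutions. It gives $\frac{d}{dt}\|W\|_{L^2}^2\le\frac{2b^2}c\|W\|_{L^2}^2$, so $W(0)=0$ forces $W=0$.

**Measures.** The word "Borel" may refer to the topology of $\mathcal A$, that of $H$, or the weak topology of $L^2$. To see this, let $q_n\to q$ weakly in $L^2$, with $q_n,q\in B$. Then $e^{t\Delta}q_n\to e^{t\Delta}q$ pointwise for $t>0$. By dominated convergence, each Picard iterate $T_{q_n}^k0$ tends pointwise to $T_q^k0$. Since $[T_p^k0-u_p]\le2^{-k}$ for all $p\in B$, we get $u_{q_n}\to u_q$ pointwise. Dominated convergence then gives $K_{q_n}(r,t)\to K_q(r,t)$.

So, for $t>0$, the map $q\mapsto K_q(r,t)$ is bounded and continuous on $B$ in the weak topology, which is metrisable on $B$ and is the weakest of the three. By (10), $|A|^2$ is a pointwise limit of such maps. Hence $|A|^2$ and $U$ are Borel in each sense. The same continuity shows that computing the averages in (2) by approximating $\mu$ weakly with convex combinations of Dirac masses in $B$, as in [KWZ], gives the same $c_\mu$.
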